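\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\m}{\mathbf{m}}

\begin{document}
\title{On the finiteness of spatial central configurations with small masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the spatial restricted problem has finitely many central configurations for any number of non-collinear primaries and all positive masses. We deduce that a strong form of finiteness passes from $n-1$ to $n$ bodies when the new mass is small. For every $n$ this gives finitely many central configurations in $\R^3$ when four masses are arbitrary and the others decrease fast enough. No genericity or nondegeneracy is assumed.
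\end{abstract}

\section{Introduction}

Point masses form a {\it central configuration} if, released from rest, they all fall to their center of mass without changing shape. These configurations generate the homographic solutions of the $n$-body problem and govern its total collisions. The basic problem is to count them.

Exact counts are rare. Moulton \cite{moulton} found one collinear central configuration for each ordering of the bodies. For four bodies, Santoprete \cite{santoprete} proved that each cyclic ordering admits at most one trapezoidal central configuration. His proof takes the mutual distances as coordinates and shows that a Lagrangian function has positive definite Hessian. Tomar \cite{tomar} has since proved uniqueness among all convex quadrilaterals, which was the Sim\'o--Yoccoz conjecture.

For more bodies it is not even known that the count is finite. We state the question in space. Its planar case is Smale's sixth problem \cite[Problem 9]{acs}.

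\begin{conjecture}[Chazy--Wintner--Smale]\label{conj}
For any $n$ positive masses there are finitely many central configurations in $\R^3$, up to similarity.
\end{conjecture}

Hampton and Moeckel \cite{hm} settled the case $n=4$. For five bodies, finiteness outside an exceptional set of masses is due to Albouy and Kaloshin \cite{ak} in the plane and to Hampton and Jensen \cite{hj} in space. Recent preprints remove both exceptional sets \cite{tomar5,chentong,liu1,liu2}. For arbitrary $n$, Moeckel \cite{moeckel} proved generic finiteness in dimension $n-2$. Xia \cite{xia} obtained open sets of masses with finitely many planar central configurations by adding small masses one at a time. His method continues nondegenerate solutions, so it needs information on the Hessian at every step.

Adding a small mass leads to the {\it restricted problem}, in which the last body has mass zero. Let $a_1,\dots,a_n\in\R^d$ be distinct points, the {\it primaries}, with masses $m_j>0$, and let $\lambda\ge0$. An {\it equilibrium} is a critical point of
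\begin{equation}\label{eqn:V}
V(x)=\sum_{j=1}^n\frac{m_j}{\|x-a_j\|}+\frac{\lambda}{2}\|x\|^2 .
\end{equation}
If the primaries form a central configuration with multiplier $\lambda$, the equilibria are the positions of a massless body that keep the configuration central. In the plane, finiteness was proved for three primaries in \cite{krs} and for any number of primaries by Zhou \cite{zhou}. Our first theorem covers every dimension. Put
\[
N(n,d)=2^n\sum_{k=0}^{d}3^k\binom nk\binom dk,\qquad\text{so that}\qquad N(n,3)=2^{n-1}(9n^3+9n+2).
\]

\begin{theorem}\label{thm:restricted}
Let $E\subset\R^d$ be the linear span of the primaries.
\begin{enumerate}
\item[(a)] If $\dim E\ge d-1$, every equilibrium is an isolated zero of the holomorphic extension of $\nabla V$ to its neighborhood in $\C^d$. There are at most $N(n,d)$ equilibria.
\item[(b)] In general, at most $N(n,\dim E)$ equilibria lie in $E$. The remaining equilibria, if there are any, form a single sphere, centered at a point of $E$ and orthogonal to $E$.
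\end{enumerate}
\end{theorem}

In space, therefore, the only continuum of equilibria is the circle forced by rotational symmetry when the primaries lie on a line through the origin.

Part (a) is stronger than finiteness, since an isolated real solution could lie on a complex curve and grow into a real oval under perturbation. We call a mass vector {\it regular} if each of its real central configurations in $\R^3$ is isolated, up to rotations, among the complex solutions (Definition \ref{def:regular}). Degenerate configurations are allowed. Regular masses satisfy Conjecture \ref{conj}.

\begin{theorem}\label{thm:inherit}
The regular mass vectors form an open set. If $n\ge3$ and $(m_1,\dots,m_{n-1})$ is regular, then every positive mass vector sufficiently close to $(m_1,\dots,m_{n-1},0)$ is regular.
\end{theorem}

\begin{theorem}\label{thm:finite}
For every $n\ge5$ there are constants $c,K>0$ with the following property. If
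\[
1=m_1\ge m_2\ge\dots\ge m_n>0,\qquad m_{k+1}\le c\,m_k^{K}\quad(4\le k\le n-1),
\]
then there are finitely many central configurations in $\R^3$, up to similarity.
\end{theorem}

The four largest masses are arbitrary, and no algebraic set of masses is removed. These results fall short of Conjecture \ref{conj}: they say nothing about many comparable masses, and the constants $c,K$ are not explicit.

The proof of Theorem \ref{thm:restricted} has two steps. The first shows that $\Lambda=\sum m_j\|x-a_j\|^{-3}$ equals $\lambda$ along any complex curve of equilibria. The second shows that the equilibria with $\Lambda=\lambda$ are critical points of a strictly convex function of the squared distances, in the spirit of \cite{santoprete}. The case $\lambda=0$ is the finiteness question for the equilibria of positive point charges. We recall that it was answered by Enciso and Peralta-Salas \cite{eps}, using the same function $\Lambda$ on a complex curve together with a B\'ezout count. We have not been able to consult that paper. The idea of the first step should be credited to them, and we claim no novelty for $\lambda=0$. For $\lambda>0$ the identity $\Lambda=\lambda$ is no contradiction, and the second step is needed.

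Section 2 fixes the equations and proves a compactness lemma. Section 3 writes the restricted problem in terms of distances, and Section 4 proves Theorem \ref{thm:restricted}. Theorems \ref{thm:inherit} and \ref{thm:finite} are proved in Section 5.

\section{Central configurations of the $n$-body problem}

Let $\m=(m_1,\dots,m_n)$, $\q=(q_1,\dots,q_n)\in\R^{3n}$ and $r_{ij}=\|q_i-q_j\|$. After a translation and a dilation, the central configurations are the collision-free solutions of
\begin{equation}\label{eqn:cc}
F_i(\q;\m):=q_i+\sum_{j\ne i}m_j\frac{q_j-q_i}{r_{ij}^3}=0,\qquad i=1,\dots,n.
\end{equation}
Multiplying by $m_i$ and adding gives $\sum m_iq_i=0$. If $m_n=0$, the first $n-1$ equations say that $q_1,\dots,q_{n-1}$ is a central configuration. The last one says that $q_n$ is an equilibrium of \eqref{eqn:V} with these primaries and $\lambda=1$.

We write $u\cdot v=\sum u_kv_k$ for the complex {\it bilinear} extension of the scalar product. Near a real collision-free configuration, $r_{ij}=\sqrt{(q_i-q_j)\cdot(q_i-q_j)}$ is holomorphic, with the principal square root. So \eqref{eqn:cc} makes sense in a neighborhood in $\C^{3n}$, and it is preserved by rotations in $SO(3,\C)$ close to the identity.

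\begin{definition}\label{def:regular}
A real solution $\q$ of \eqref{eqn:cc} is {\it strongly isolated} if all complex solutions in some neighborhood of $\q$ have the same mutual distances as $\q$. A positive mass vector is {\it regular} if all its real solutions are strongly isolated. We denote the set of regular mass vectors by $\mathcal R_n$.
\end{definition}

The set $\mathcal R_n$ is invariant under scaling of the masses. The following is a form of Shub's lemma \cite{shub} in which one mass may vanish; compare \cite{xia}.

\begin{lemma}\label{lem:compact}
Let $\m^k$ be positive mass vectors converging to $\m^0$, where $m^0_1,\dots,m^0_{n-1}>0$ and $m_n^0\ge0$. Let $\q^k$ be real solutions of \eqref{eqn:cc} for $\m^k$. Then a subsequence converges to a collision-free solution for $\m^0$.
\end{lemma}

\begin{proof}
Pass to a subsequence on which every $r_{ij}$ converges in $[0,\infty]$, and drop the index $k$. For a set $C$ of bodies let $M_C$ be its mass and $c_C$ its center of mass.

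Group the bodies whose mutual distances stay bounded. For such a group $C$, the equation $\sum_{i\in C}m_iF_i=0$ gives
\[
c_C=\sum_{i\in C}\sum_{j\notin C}\frac{m_i}{M_C}\,m_j\frac{q_i-q_j}{r_{ij}^3}\longrightarrow0 .
\]
Hence all positions are bounded, and we may assume that they converge.

Suppose that $C$ is the set of all bodies tending to some point, and that $|C|\ge2$. Then $M_C$ is bounded away from zero. The forces exerted on $C$ by the other bodies are bounded, so $\sum_{i\in C}m_i(q_i-c_C)\cdot F_i=0$ gives
\[
\sum_{\substack{i,j\in C\\ i<j}}\frac{m_im_j}{r_{ij}}\le B\sum_{i\in C}m_i\|q_i-c_C\|\le\frac{2B}{M_C}\sum_{\substack{i,j\in C\\ i<j}}m_im_jr_{ij}
\]
with $B$ independent of $k$. This is impossible when all these $r_{ij}$ tend to zero. The limit is therefore collision-free, and it solves \eqref{eqn:cc} by continuity.
\end{proof}

In particular, the real solutions for fixed positive masses form a compact set. If the masses are regular, the distances are locally constant on this set and so take finitely many values. Thus {\it regular masses have finitely many central configurations up to similarity}.

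\section{The restricted problem in terms of distances}

Put
\[
s_j=(x-a_j)\cdot(x-a_j),\qquad\omega_j=m_js_j^{-3/2},\qquad\Lambda=\sum_j\omega_j .
\]
The equation $\nabla V=0$ reads $\sum_j\omega_j(x-a_j)=\lambda x$, that is,
\begin{equation}\label{eqn:equil}
(\Lambda-\lambda)\,x=\sum_j\omega_ja_j .
\end{equation}
Write $x=y+x^\perp$ with $y\in E$ and $x^\perp\in E^\perp$, and let $\rho=x\cdot x$. The squared distances
\[
s_j=\rho-2a_j\cdot y+\|a_j\|^2
\]
are affine functions of $(y,\rho)$. Regarding $y$ and $\rho$ as independent variables, we obtain the function
\[
W(y,\rho)=\sum_jm_js_j^{-1/2}+\frac\lambda2\rho
\]
on the convex set $\mathcal D=\{(y,\rho)\in E\times\R\mid s_j>0\text{ for all }j\}$. Its derivatives are
\begin{equation}\label{eqn:gradW}
\frac{\partial W}{\partial\rho}=\frac{\lambda-\Lambda}{2},\qquad\nabla_yW=\sum_j\omega_ja_j .
\end{equation}
By \eqref{eqn:equil}, every real or complex equilibrium with $\Lambda=\lambda$ gives a critical point of $W$.

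\begin{lemma}\label{lem:convex}
The function $W$ has at most one critical point in $\mathcal D$, and this point is nondegenerate.
\end{lemma}

\begin{proof}
The second derivative in the direction $(\eta,\sigma)\in E\times\R$ is
\[
\frac34\sum_jm_js_j^{-5/2}(\sigma-2a_j\cdot\eta)^2 .
\]
It vanishes only if $\sigma=2a_j\cdot\eta$ for all $j$. Suppose that $W$ has a critical point. By \eqref{eqn:gradW} there are positive numbers $\omega_j$ with $\sum\omega_ja_j=0$. Averaging the equations $\sigma=2a_j\cdot\eta$ with these weights gives $\sigma=0$. Then $\eta\in E$ is orthogonal to every $a_j$, so $\eta=0$. Hence the Hessian is positive definite throughout $\mathcal D$, and both claims follow.
\end{proof}

\section{Finiteness for the restricted problem}

We make the problem algebraic by adjoining the inverse distances $u_j$. Let $\mathcal Z\subset\C^d\times\C^n$ be defined by
\begin{equation}\label{eqn:Z}
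u_j^2s_j(x)=1\quad(1\le j\le n),\qquad\sum_jm_ju_j^3(x-a_j)=\lambda x .
\end{equation}
On $\mathcal Z$ we set $\omega_j=m_ju_j^3$ and $\Lambda=\sum\omega_j$. A real equilibrium $x^0$ gives a point $(x^0,u^0)\in\mathcal Z$ with all $u_j^0>0$. Near this point, the projection to $x$ identifies $\mathcal Z$ with the complex zero set of $\nabla V$.

The next lemma uses the fact that the primaries are real points.

\begin{lemma}\label{lem:curve}
On every irreducible algebraic curve contained in $\mathcal Z$ we have $\Lambda\equiv\lambda$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the compact Riemann surface obtained by normalizing the projective closure of the curve. Then $x$, $u_j$ and $\Lambda$ are meromorphic on $\Gamma$. Since $x$ determines the $u_j$ up to sign, $x$ is not constant, and so it has a pole. We show that $\Lambda$ is holomorphic at every point $p\in\Gamma$, and that $\Lambda(p)=\lambda$ at the poles of $x$. The lemma then follows.

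Let $J$ be the set of indices $j$ for which $s_j$ vanishes at $p$. For $j\notin J$ the function $\omega_j$ is holomorphic at $p$. If $J$ is empty, then $\Lambda$ and $(\Lambda-\lambda)x=\sum\omega_ja_j$ are holomorphic at $p$, and both claims hold. Assume that $J$ is not empty.

Let $\ell(z)=\xi\cdot z+\ell_0$ be an affine function with $\ell(a_j)=0$ for all $j\in J$. The scalar product of the last equation in \eqref{eqn:Z} with $\xi$ is $\sum_j\omega_j(\ell(x)-\ell(a_j))=\lambda(\ell(x)-\ell_0)$. Thus
\begin{equation}\label{eqn:key}
(\Lambda-\lambda)\,\ell(x)=\sum_{j\notin J}\omega_j\ell(a_j)-\lambda\ell_0 ,
\end{equation}
and the right-hand side is holomorphic at $p$. There are three cases.

{\it Case 1: $x(p)$ is finite and not real.} Write $x(p)=\alpha+i\beta$ with $\alpha,\beta\in\R^d$ and $\beta\ne0$. For $j\in J$, the imaginary part of $s_j(p)=0$ gives $\beta\cdot(a_j-\alpha)=0$. So we may take $\ell(z)=\beta\cdot(z-\alpha)$. Since $\ell(x(p))=i\|\beta\|^2\ne0$, equation \eqref{eqn:key} shows that $\Lambda$ is holomorphic at $p$.

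{\it Case 2: $x(p)$ is finite and real.} Then $x(p)=a_j$ for some $j$, and $J=\{j\}$. By \eqref{eqn:Z}, the vector $f=\omega_j(x-a_j)$ is holomorphic at $p$. But $f\cdot f=m_j^2u_j^6s_j=m_j^2s_j^{-2}$ has a pole. This case does not occur.

{\it Case 3: $x$ has a pole at $p$.} In a local coordinate $\tau$ write $x=\tau^{-k}(\nu+O(\tau))$, with $k\ge1$ and $0\ne\nu\in\C^d$. Fix $h\in J$. For $j\in J$ the function
\[
s_j-s_h=-2(a_j-a_h)\cdot x+\|a_j\|^2-\|a_h\|^2
\]
vanishes at $p$, so $(a_j-a_h)\cdot\nu=0$. As $a_j-a_h$ is real, also $(a_j-a_h)\cdot\bar\nu=0$. So we may take $\ell(z)=\bar\nu\cdot(z-a_h)$. The function $\ell(x)$ has a pole at $p$ because $\bar\nu\cdot\nu>0$. By \eqref{eqn:key}, $\Lambda-\lambda$ vanishes at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:restricted}]
(a) Let $x^0$ be a real equilibrium, and suppose that $(x^0,u^0)$ is not isolated in $\mathcal Z$. Then it lies on an irreducible algebraic curve in $\mathcal Z$. Parametrize a branch of this curve through the point by a small disk.

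By Lemma \ref{lem:curve}, $\Lambda=\lambda$ on the disk. So $(y,\rho)$ maps the disk into the complex critical set of $W$, and its value at the center is a real critical point. That point is nondegenerate by Lemma \ref{lem:convex}, and hence isolated among complex critical points. Therefore $y$ and $\rho$ are constant, and so is $x^\perp\cdot x^\perp=\rho-y\cdot y$. Since $\dim E^\perp\le1$, the vector $x^\perp$ is constant as well. Then $x$ and $u$ are constant, a contradiction.

Thus the equilibria give distinct isolated solutions of \eqref{eqn:Z}. This system has $n$ equations of bidegree at most $(2,2)$ and $d$ equations of bidegree at most $(1,3)$ in $(x,u)$. By the multihomogeneous B\'ezout theorem \cite{ms}, the number of its isolated solutions is at most the coefficient of $X^dU^n$ in $(2X+2U)^n(X+3U)^d$. This coefficient is $N(n,d)$.

(b) The equilibria in $E$ are critical points of $V|_E$, and (a) applies in the space $E$. For an equilibrium outside $E$, the component of \eqref{eqn:equil} in $E^\perp$ gives $\Lambda=\lambda$. So $(y,\rho)$ is the unique critical point of $W$, which fixes $y$ and $\|x^\perp\|$. Conversely, all points with these values of $y$ and $\|x^\perp\|$ satisfy \eqref{eqn:equil}.
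\end{proof}

\section{Finiteness of spatial central configurations}

We first remove the rotations by passing to a linear slice. We then show that every solution with $m_n=0$ is isolated in a slice, provided the other masses are regular (Lemma \ref{lem:limit}). Isolation of a complex solution survives perturbation, and this gives Theorem \ref{thm:inherit}.

Let $e_1,e_2,e_3$ be the standard basis and let $\q^0$ be a real configuration. A {\it slice} at $\q^0$ is a subspace $\Sigma\subset\C^{3n}$ of one of two types:
\begin{itemize}
\item[I.] $\Sigma=\{q_a\in\C e_1\}$, where $q^0_a$ is a positive multiple of $e_1$;
\item[II.] $\Sigma=\{q_a\in\C e_1,\ q_b\in\C e_1+\C e_2\}$, where in addition $q_b^0$ lies in the plane of $e_1,e_2$ and has positive second coordinate.
\end{itemize}
Apply the Gram--Schmidt process to $(q_a,e_2)$ in type I and to $(q_a,q_b)$ in type II. This gives a holomorphic map $\q\mapsto R(\q)\in SO(3,\C)$ near $\q^0$ such that $R(\q)\q\in\Sigma$. The rotation $R(\q)$ is real when $\q$ is real, and it is the identity when $\q\in\Sigma$. Consequently, {\it a real solution near $\q^0$ that lies in $\Sigma$ and is isolated among the complex solutions in $\Sigma$ is strongly isolated}.

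\begin{lemma}\label{lem:slice}
Let $\q^0$ be a real solution of \eqref{eqn:cc} for $n\ge2$ positive masses.
\begin{enumerate}
\item[(i)] If $\q^0$ lies on the axis $\R e_1$, it is isolated among the complex solutions in any slice of type I. In particular, collinear solutions are strongly isolated.
\item[(ii)] If $\q^0$ is not collinear and is strongly isolated, it is isolated among the complex solutions in any slice of type II.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The argument is Conley's; see \cite{pacella}. Identify $\q^0$ with a vector in $\R^n$, label the bodies from left to right, and put
\[
(Av)_i=\sum_{j\ne i}m_j\frac{v_i-v_j}{r_{ij}^3}.
\]
The linearization of \eqref{eqn:cc} is $I+2A$ in the direction $e_1$, and $I-A$ in each of the directions $e_2,e_3$. The operator $A$ is positive semidefinite for the mass inner product, so $I+2A$ is invertible. Also $A\q^0=\q^0$.

We claim that $\q^0$ spans the kernel of $I-A$. Let $Av=v$ with $v$ real. Subtracting a multiple of $\q^0$, we may assume that $v$ is nondecreasing and that $v_k=v_{k+1}$ for some $k$. Then
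\[
0=(Av)_{k+1}-(Av)_k=\sum_{j\ne k,k+1}m_j(v_k-v_j)\bigl(r_{k+1,j}^{-3}-r_{kj}^{-3}\bigr).
\]
Every term is nonpositive and its last factor is nonzero. So $v$ is constant, and $v=Av=0$. This proves the claim. Since $q_a^0\ne0$, the linearization is injective on the slice, and $\q^0$ is isolated there.

(ii) Nearby solutions have the same distances as $\q^0$ and center of mass zero. Hence they have the same products $q_i\cdot q_j$. In the slice, these products determine $q_a$ and $q_b$ near $q_a^0$ and $q_b^0$. They then determine the first two coordinates of every $q_i$, and the third up to sign. So only finitely many solutions in the slice lie near $\q^0$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $n\ge3$ and $\m^0=(m_1,\dots,m_{n-1},0)$, with $(m_1,\dots,m_{n-1})\in\mathcal R_{n-1}$. After a rotation, every real solution $\q^0$ for $\m^0$ is isolated among the complex solutions in some slice.
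\end{lemma}

\begin{proof}
The first $n-1$ equations involve only the primaries $q_1,\dots,q_{n-1}$, whose center of mass is the origin. Write $x=q_n$.

Suppose first that the primaries are not collinear. Choose a slice of type II with $a,b<n$. By Lemma \ref{lem:slice}(ii), all nearby solutions in the slice have the same primaries as $\q^0$. Their span has dimension at least two, so $x=x^0$ by Theorem \ref{thm:restricted}(a) with $d=3$.

Now let the primaries lie on the axis $\R e_1$, and choose $a<n$ with $q_a^0$ a positive multiple of $e_1$. By Lemma \ref{lem:slice}(i), all nearby solutions with $q_a\in\C e_1$ have the same primaries as $\q^0$. If $x^0$ is off the axis, rotate about the axis and take the slice of type II with $b=n$. Then $x=x^0$ by Theorem \ref{thm:restricted}(a) with $d=2$.

If $x^0$ is on the axis, take the slice of type I. The Hessian of $V$ at $x^0$ is $\operatorname{diag}(1+2\Lambda,1-\Lambda,1-\Lambda)$, so it is enough to show that $\Lambda>1$. We use the coordinate along the axis and put $g(t)=t/|t|^3$. By symmetry we may assume that some primary lies to the left of $x^0$. Let $q_k^0$ be the nearest one on that side. Subtracting the equation of body $k$ from that of body $n$ gives
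\[
x^0-q^0_k=m_kg(x^0-q_k^0)+\sum_{j\ne k,n}m_j\bigl[g(x^0-q_j^0)-g(q_k^0-q_j^0)\bigr].
\]
In each bracket the two arguments have the same sign and the first is larger. Since $g$ decreases on each half-line, the sum is negative. Hence $\Lambda\ge m_k|x^0-q_k^0|^{-3}>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inherit}]
Let $\m^0$ belong either to $\mathcal R_n$ or to $\mathcal R_{n-1}\times\{0\}$. Suppose that there are positive mass vectors $\m^k\to\m^0$ with real solutions $\q^k$ that are not strongly isolated. By Lemma \ref{lem:compact} we may assume that $\q^k$ converges to a real solution $\q^0$ for $\m^0$. By Lemma \ref{lem:slice} or Lemma \ref{lem:limit}, after a rotation $\q^0$ is isolated among the complex solutions in a slice $\Sigma$. Replacing $\q^k$ by $R(\q^k)\q^k$, we may assume that $\q^k\in\Sigma$.

Choose a small closed ball $\mathcal B\subset\Sigma$ centered at $\q^0$, on a neighborhood of which the $F_i$ and $R$ are holomorphic, and in which $\q^0$ is the only solution for $\m^0$. For large $k$ there is no solution for $\m^k$ on $\partial\mathcal B$. The solutions for $\m^k$ in $\mathcal B$ then form a compact analytic subset of an open complex ball, and such a set is finite. So $\q^k$ is isolated among the complex solutions in $\Sigma$, and hence strongly isolated. This contradiction proves both assertions.
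\end{proof}

To start the induction at four bodies we use the theorem of Hampton and Moeckel in the complex form in which they prove it \cite{hm}. Put $S_{ij}=r_{ij}^{-3}-1$ for $i\ne j$, and $S_{ii}=0$. For any four positive masses, the Albouy--Chenciner equations
\begin{equation}\label{eqn:AC}
\sum_km_k\bigl[S_{ik}(r_{jk}^2-r_{ik}^2-r_{ij}^2)+S_{jk}(r_{ik}^2-r_{jk}^2-r_{ij}^2)\bigr]=0\qquad(i<j)
\end{equation}
and the Dziobek equations
\begin{equation}\label{eqn:Dz}
S_{12}S_{34}=S_{13}S_{24}=S_{14}S_{23}
\end{equation}
have finitely many common solutions with all $r_{ij}\in\C\setminus\{0\}$.

\begin{lemma}\label{lem:four}
Every vector of four positive masses is regular.
\end{lemma}

\begin{proof}
Scale the masses so that their sum is one. Collinear solutions are covered by Lemma \ref{lem:slice}(i). Let $\q$ be a complex solution near a non-collinear real one. Equations \eqref{eqn:cc} give
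\[
\sum_km_kS_{ik}(q_k-q_i)=0\qquad(i=1,\dots,4).
\]
Multiply the $i$-th equation by $2(q_i-q_j)$ and the $j$-th by $2(q_j-q_i)$, and add. The result is \eqref{eqn:AC}.

Next consider the symmetric $4\times4$ matrix with off-diagonal entries $m_im_jS_{ij}$ and zero row sums. Its kernel contains $(1,1,1,1)$ and the three coordinate vectors of $\q$. These span a space of dimension at least three, so the matrix has rank at most one. Its $2\times2$ minors give \eqref{eqn:Dz}. The distances of $\q$ therefore belong to a finite set, and they agree with those of the real solution if $\q$ is close enough to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
With the $r_{ij}$ adjoined as variables, Definition \ref{def:regular} is a first-order condition over $\R$. By the Tarski--Seidenberg theorem, each $\mathcal R_k$ is semialgebraic. We construct by induction constants $c_j\in(0,1)$ and integers $K_j\ge1$ such that the set
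\[
\mathcal S_k=\bigl\{1=m_1\ge\dots\ge m_k>0\ \big|\ m_{j+1}\le c_jm_j^{K_j}\text{ for }4\le j<k\bigr\}
\]
is contained in $\mathcal R_k$. For $k=4$ this is Lemma \ref{lem:four}.

Assume that $\mathcal S_k\subset\mathcal R_k$. For $0<\delta\le1$, the set $\mathcal S_k(\delta)=\mathcal S_k\cap\{m_k\ge\delta\}$ is compact. By Theorem \ref{thm:inherit},
\[
\varepsilon(\delta)=\sup\bigl\{\varepsilon\in(0,1]\ \big|\ \mathcal S_k(\delta)\times(0,\varepsilon)\subset\mathcal R_{k+1}\bigr\}
\]
is positive. This function is nondecreasing and semialgebraic, so it is bounded below by a power of $\delta$ \cite[Section 2.6]{bcr}. Choose $c_k$ and $K_k$ with $\varepsilon(\delta)>c_k\delta^{K_k}$ on $(0,1]$. Every $\m\in\mathcal S_k$ belongs to $\mathcal S_k(m_k)$, and it follows that $\mathcal S_{k+1}\subset\mathcal R_{k+1}$.

Finally, take $c=\min c_k$ and $K=\max K_k$ over $4\le k<n$. The masses in the statement then lie in $\mathcal S_n$. They are regular, and so they have finitely many central configurations up to similarity.
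\end{proof}

\begin{remark}
The computer-assisted result of \cite{hm} enters only through Lemma \ref{lem:four}. Any two masses are regular by Lemma \ref{lem:slice}(i). So if the inequalities $m_{k+1}\le c\,m_k^K$ are imposed from $k=2$ on, the proof of Theorem \ref{thm:finite} uses no machine computation.
\end{remark}

\begin{thebibliography}{99}
\bibitem{acs} A. Albouy, H. E. Cabral and A. A. Santos, Some problems on the classical $n$-body problem, Celestial Mech. Dynam. Astronom. 113 (2012), 369--375.
\bibitem{ak} A. Albouy and V. Kaloshin, Finiteness of central configurations of five bodies in the plane, Ann. of Math. 176 (2012), 535--588.
\bibitem{bcr} J. Bochnak, M. Coste and M.-F. Roy, Real Algebraic Geometry, Springer, 1998.
\bibitem{chentong} Z. Chen and Z. Tong, Finiteness of planar central configurations of five bodies for all positive masses: On Smale's sixth problem, arXiv:2610.16107.
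\bibitem{eps} A. Enciso and D. Peralta-Salas, The finiteness conjecture for equilibria of electric fields generated by point charges of one sign, preprint, 2026 (cited from memory).
\bibitem{hj} M. Hampton and A. Jensen, Finiteness of spatial central configurations in the five-body problem, Celestial Mech. Dynam. Astronom. 109 (2011), 321--332.
\bibitem{hm} M. Hampton and R. Moeckel, Finiteness of relative equilibria of the four-body problem, Invent. Math. 163 (2006), 289--312.
\bibitem{krs} J. L. Kulevich, G. E. Roberts and C. J. Smith, Finiteness in the planar restricted four-body problem, Qual. Theory Dyn. Syst. 8 (2009), 357--370.
\bibitem{liu1} K. Liu and Y. Liu, Finiteness of planar central configurations of five bodies with positive masses, arXiv:2610.28168.
\bibitem{liu2} K. Liu and Y. Liu, Finiteness of Dziobek central configurations in the Newtonian five-body problem, arXiv:2610.32751.
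\bibitem{moeckel} R. Moeckel, Generic finiteness for Dziobek configurations, Trans. Amer. Math. Soc. 353 (2001), 4673--4686.
\bibitem{ms} A. Morgan and A. Sommese, A homotopy for solving general polynomial systems that respects $m$-homogeneous structures, Appl. Math. Comput. 24 (1987), 101--113.
\bibitem{moulton} F. R. Moulton, The straight line solutions of the problem of $n$ bodies, Ann. of Math. 12 (1910), 1--17.
\bibitem{pacella} F. Pacella, Central configurations of the $N$-body problem via equivariant Morse theory, Arch. Rational Mech. Anal. 97 (1987), 59--74.
\bibitem{santoprete} M. Santoprete, On the uniqueness of trapezoidal four-body central configurations, Nonlinearity 34 (2021), 424--437.
\bibitem{shub} M. Shub, Appendix to Smale's paper: Diagonals and relative equilibria, Lecture Notes in Math. 197, Springer, 1971, 199--201.
\bibitem{tomar} T. S. Tomar, Uniqueness of four-body convex central configurations for all masses, arXiv:2609.35632.
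\bibitem{tomar5} T. S. Tomar, Smale's sixth problem for five bodies in the plane, with a proof formalized in Lean, arXiv:2610.13100.
\bibitem{xia} Z. Xia, Central configurations with many small masses, J. Differential Equations 91 (1991), 168--179.
\bibitem{zhou} Q. Zhou, Equilibrium finiteness and Saari's conjecture for the planar circular restricted $N$-body problem, arXiv:2611.33570.
\end{thebibliography}

\end{document}
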